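\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Lotteries Reconcile Envy-Freeness up to One Object with Weak Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drafts assign every object and are \emph{envy-free up to one object (EF1)}, but they can be manipulated. Coreno and Balbuzanov conjecture that no rule is \emph{non-wasteful (NW)}, EF1, and \emph{weakly strategy-proof (wSP)}. We show that lotteries make the three properties compatible, for any number of agents and objects. Our rule uses only rankings, selects the draft allocation with probability arbitrarily close to one, and satisfies NW and EF1 in every realization. It is also \emph{upper invariant}, and we prove that, for any number of agents, no deterministic rule has these four properties. The conjecture holds without any invariance assumption if agents may declare objects unacceptable. Finally, if agents report additive utilities, there is a random rule that always satisfies NW and EF1 and limits the expected gain from any misreport to the value of $O(n^{3/2})$ objects, where $n$ is the number of agents. Under the draft, the gain can grow linearly in the number of objects.
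\end{abstract}

\section{Introduction}

When a sports league distributes its new players, or a school its course seats, it often lets the participants choose in turns. The attraction of such a draft is that nobody falls far behind: each participant likes her own bundle at least as much as any other, once one object is removed from the latter. This property is called \emph{envy-freeness up to one object (EF1)}. \citet{CB} argue that it is central to competitive balance, and they characterize draft rules by EF1, \emph{non-wastefulness (NW)}, \emph{respect for priority (RP)}, and resource monotonicity.

The draft, however, rewards insincerity. A team whose favorite player is overlooked by its rivals can take a popular player first and collect the favorite a round later. The result can be better player by player, so the draft fails even \emph{weak strategy-proofness (wSP)}. Is this a defect of the draft, or of every balanced procedure? \citet{CB} prove that NW, EF1, and wSP cannot be combined with RP, nor with Pareto efficiency. They conjecture that the three properties are already incompatible by themselves.

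Leagues and schools routinely use lotteries, so it is natural to ask the same question about random rules. The usual lottery, which draws the picking order, does not remove the manipulation above. A lottery that occasionally hands out objects arbitrarily would sacrifice EF1. We require EF1 of \emph{every} realized allocation, since a season is played with realized rosters and not with expected ones.

Our main result, Theorem~\ref{thm:main}, is that a random rule satisfying NW, EF1, and wSP exists for any number of agents and objects. It uses only rankings, and it selects the draft allocation with probability at least $1-\varepsilon$, for any given $\varepsilon>0$. With the remaining probability, it reshuffles the rounds and may withdraw a single object, which goes to an agent who has been moved to the back of the queue. A postponed favorite is then at risk. The difficulty is that a withdrawal sets off a chain of changed picks, which creates new opportunities to manipulate. We choose the probabilities so that these chains cancel in expectation. With two agents, both impossibility theorems of \citet{CB} survive randomization (Proposition~\ref{prop:tight}), so their conjectured common strengthening behaves differently from either of them.

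Our second result concerns deterministic rules and also holds for any number of agents. Fix a number $L$, as large as one likes. Theorem~\ref{thm:det} shows that, under any rule satisfying NW and EF1, some agent can obtain \emph{all} of her $L$ favorite objects by lying, although she does not get them all by telling the truth. This proves the conjecture for \emph{upper invariant} rules, under which an agent's receipt of her top objects does not depend on how she ranks the others. Drafts are upper invariant, and so is our random rule. The same four properties are therefore incompatible for deterministic rules and compatible for random ones. Theorem~\ref{thm:det} also proves the conjecture, with no invariance assumption, in the model with unacceptable objects.

Weak strategy-proofness excludes only those lies that pay under every utility function consistent with an agent's ranking. Our third result gives a guarantee for each utility function separately. Suppose that agents report additive utilities. Theorem~\ref{thm:card} provides a random rule whose outcomes all satisfy NW and EF1, and under which no misreport, individual or joint, gains an agent more than the value of $O(n^{3/2})$ objects in expectation. The bound does not depend on the number of objects. For three or more agents, the known rules that are exactly truthful in expectation for all additive utilities weaken EF1 \citep{BT}. Ours keeps EF1 intact, and the relative gain from lying vanishes as individual objects become small.

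Two questions are not settled here. We do not prove the conjecture for arbitrary deterministic rules when every object is acceptable, and Proposition~\ref{prop:tail} identifies the obstacle. Nor do we determine whether the gain in Theorem~\ref{thm:card} can be reduced to zero.

Section~\ref{s:lit} reviews earlier work, and Section~\ref{s:model} sets up the model. Section~\ref{s:results} presents the results on ordinal rules. Section~\ref{s:card} turns to cardinal reports, and Section~\ref{s:concl} concludes. Appendix~\ref{s:proofs} contains the proofs.

\subsection{Related Literature}\label{s:lit}

The closest work on the conjecture is that of \citet{CY}. They confirm it for two agents under neutrality, and for any number of agents among rules given by a fixed picking sequence. With cardinal reports, \citet{ABCM} characterize the deterministic strategy-proof rules for two agents and deduce that none is EF1. \citet{BM} treat more agents under neutrality and non-bossiness. Theorem~\ref{thm:det} assumes neither of these conditions.

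Weak strategy-proofness for lotteries comes from \citet{BoM}, whose probabilistic serial rule satisfies it when each agent receives one object. With several objects per agent, that rule can be implemented by a lottery over EF1 allocations \citep{AFSV}, but it is no longer weakly strategy-proof \citep{Kojima}. \citet{AK} prove further impossibilities for efficient random rules. \citet{HL} obtain strategy-proofness under lexicographic preferences from serial dictatorships with quotas, whose outcomes are not EF1. The role of upper invariance, and the observation that a small but certain loss on a demoted object deters agents with steep utilities, are developed by \citet{MS}. What Theorem~\ref{thm:main} adds is a way to impose such losses using only EF1 allocations.

\citet{BT} study rules that are truthful in expectation for additive utilities. They attain EF1 for two agents, envy-freeness up to adding one object and removing one for three agents, and envy-freeness up to $O(\sqrt n)$ objects in general. They also show that equal division need not be a lottery over EF1 allocations when $n=3$. Theorem~\ref{thm:card} shows that it is always close to one. \citet{BFM} and \citet{MTW} pursue maximin-share guarantees in the same setting. Among deterministic EF1 rules, the draft allows an agent to at most double her utility \citep{XL}, and no rule can guarantee a factor below $3/2$ \citep{TY}. The incentive guarantee of \citet{Budish} is asymptotic in a different sense from ours: it requires many agents and many copies of each object, and the market clears only approximately.

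The proof of Theorem~\ref{thm:card} uses three known ideas. The first is multicolor discrepancy \citep{DS}, which \citet{MaS} applied to fair division, treating each agent's most valuable objects separately. The second is the elimination of envy cycles \citep{LMMS}. The third is picking in a topological order of the envy graph \citep{BB}. Our Lemma~\ref{lem:repair} is related to the problem of \citet{BLLST}, who seek allocations that are fair under two utility profiles at once.

\section{Model and definitions}\label{s:model}

\subsection{Model}

We use the model of \citet{CB}. There is a fixed set $N=\{1,\dots,n\}$ of agents, with $n\geq2$, and an infinite set of potential objects. Each agent $i$ has a linear order $\succeq_i$ over the objects. A \emph{problem} $(\succeq,X)$ consists of a profile of such orders and a finite nonempty set $X$ of available objects. We write $m=|X|$. A \emph{top set} of agent $i$ consists of her $k$ favorite objects in $X$, for some $k$.

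An \emph{allocation} $A=(A_i)_{i\in N}$ is a list of disjoint subsets of $X$. Bundles are compared by pairwise dominance: $S\succeq_i^{PD}T$ if some injection $\mu:T\to S$ has $\mu(x)\succeq_i x$ for all $x\in T$. Equivalently, $|S\cap U|\geq|T\cap U|$ for every top set $U$.

A \emph{random rule} assigns a lottery over allocations to each problem. It is \emph{deterministic} if every such lottery is degenerate. Let $p_i(\succeq,X)\in[0,1]^X$ list the probabilities with which agent $i$ receives the objects. For a vector $p\in\mathbb R^X$, write $p(S)=\sum_{x\in S}p(x)$. We say that $p$ \emph{dominates} $p'$ for agent $i$ if $p(U)\geq p'(U)$ for each of her top sets $U$. This holds exactly when $p$ gives at least as much expected utility as $p'$ under every positive additive utility function consistent with $\succeq_i$. For sure bundles, it is pairwise dominance.

\subsection{Properties of Allocation Rules}

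\subsubsection{Fairness and Non-wastefulness}

The first two properties are imposed on each allocation that a rule selects with positive probability.

\begin{property}
A rule is \emph{non-wasteful (NW)} if each such allocation assigns all of $X$.
\end{property}

\begin{property}
A rule is \emph{envy-free up to one object (EF1)} if, for each such allocation $A$ and all $i,j\in N$, we have $A_i\succeq_i^{PD}A_j\setminus S$ for some set $S$ with $|S|\leq1$.
\end{property}

In the same way, a rule \emph{respects the priority $\pi$ (RP-$\pi$)} if each such allocation has $A_i\succeq_i^{PD}A_j$ whenever $i$ precedes $j$ in the order $\pi$. It is \emph{efficient (EFF)} if, for each such allocation $A$, there is no allocation $B\neq A$ with $B_i\succeq_i^{PD}A_i$ for all $i$.

\subsubsection{Incentives}

The next three properties are required for every problem $(\succeq,X)$, agent $i$, and report $\succeq_i'$. We abbreviate $p=p_i(\succeq,X)$ and $p'=p_i((\succeq_i',\succeq_{-i}),X)$.

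\begin{property}
A rule is \emph{weakly strategy-proof (wSP)} if $p'$ dominates $p$ under $\succeq_i$ only when $p'=p$.
\end{property}

For deterministic rules, this is the definition in \citet{CB}.

\begin{property}
A rule is \emph{upper invariant (UI)} if, whenever $\succeq_i$ and $\succeq_i'$ rank the same $k$ objects of $X$ first and in the same order, $p$ and $p'$ agree on those objects.
\end{property}

\begin{property}
A rule is \emph{lexicographically strategy-proof (LSP)} if either $p=p'$, or $p(a)>p'(a)$ for the $\succeq_i$-best object $a$ on which they differ.
\end{property}

LSP implies wSP, because $p(U)>p'(U)$ for the top set $U$ that ends with $a$. It also implies UI. If $p$ and $p'$ differed on a common initial segment, the first difference would be at the same object $a$ under both rankings, and LSP would require both $p(a)>p'(a)$ and $p'(a)>p(a)$.

\subsection{Draft Rules}

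Let $K=\lceil m/n\rceil$, and divide the steps $1,\dots,Kn$ into $K$ consecutive \emph{rounds} of $n$ steps. A picking sequence $f:\{1,\dots,Kn\}\to N$ is \emph{balanced} if every agent appears once in each round. In the \emph{run} of $f$ on a subset of $X$, agent $f(t)$ takes her favorite remaining object at step $t$, until nothing remains. The \emph{draft rule} $\varphi^\pi$ runs on $X$ the sequence $f^\pi$ that follows the priority $\pi$ in every round.

\section{Main results}\label{s:results}

\subsection{Possibility Result}

\begin{thm}\label{thm:main}
For every $n\geq2$, priority $\pi$, and $\varepsilon\in(0,1)$, there is a random rule that satisfies NW, EF1, and LSP and that, at every problem, selects the allocation of $\varphi^\pi$ with probability at least $1-\varepsilon$. In particular, NW, EF1, wSP, and UI are compatible for random rules.
\end{thm}

We call the rule the \emph{perturbed draft}. A \emph{plan} is a triple $(f,\ell,j)$, where $f$ is a balanced sequence, $\ell\in\{1,\dots,K+1\}$, and $j$ is an agent who comes last in each of the rounds $\ell,\dots,K$. A step $t\leq m$ is \emph{active} if it belongs to one of these rounds, so no step is active when $\ell=K+1$. Each step has a weight
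\[
c_t=\begin{cases}3^{\,t-m-1}&\text{if $t$ is active;}\\ 0&\text{otherwise.}\end{cases}
\]

\noindent\rule{\columnwidth}{1pt}

\noindent\textbf{Algorithm 1:} \textsc{Perturbed-Draft}$(\succeq,X,\pi,\varepsilon)$.
\begin{enumerate}
\item With probability $1-\varepsilon$, use a plan with $f=f^\pi$ and $\ell=K+1$. Otherwise, draw a plan uniformly at random. Denote the plan by $(f,\ell,j)$.
\item Run $f$ on $X$, and call the resulting allocation $A$. Let $s_t$ be the object taken at step $t$. For $t<m$, let $r_t$ be the \emph{runner-up}: the second-best object for agent $f(t)$ among those available at step $t$.
\item For each active step $t$, let $A^t$ be the allocation obtained by running $f$ on $X\setminus\{s_t\}$ and adding $s_t$ to the bundle of agent $j$.
\item Return each $A^t$ with probability
\[
\lambda_t=c_t-\sum_{u<t:\ r_u=s_t}c_u,
\]
and return $A$ with the remaining probability.
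\end{enumerate}
\noindent\rule{\columnwidth}{1pt}

\medskip

The extra object does not upset EF1, because its recipient picks last from round $\ell$ onward. Its withdrawal may nevertheless change every later pick. The key to the proof is Lemma~\ref{lem:marginals}, which shows that the probabilities $\lambda_t$ make these changes cancel. Assignment probabilities are \emph{as if}, at each step $t$, the picker traded a fraction $c_t$ of her pick to agent $j$ for the same fraction of her runner-up, with nothing else affected. Since the weights grow quickly, it is then costly to postpone a favorite.

\begin{example}
Consider the manipulation in \citet[Example 2]{CB}. There are two agents, agent 1 has priority, and the rankings of $X=\{a,b,c\}$ are $a,b,c$ for agent 1 and $b,c,a$ for agent 2. The draft gives agent 1 the bundle $\{a,c\}$. If she reports $b,a,c$, it gives her $\{a,b\}$.

Take the plan with $f=(1,2,1,2)$, $\ell=2$, and $j=2$. Only step 3 is active, and the object taken at that step goes to agent 2 with probability $1/3$. Agent 1's probabilities of receiving $a$, $b$, and $c$ are $(1,0,\frac23)$ if she is truthful and $(\frac23,1,0)$ if she lies. Under no plan does the lie raise her chance of receiving $a$. Overall, it therefore lowers that chance.\hfill$\diamond$
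\end{example}

For a given $X$, the rule distinguishes only finitely many profiles. Hence LSP implies that there is $\rho>0$ such that truth-telling is a dominant strategy for every expected-utility maximizer who values each object at most $\rho$ times as much as the one ranked just above it. The number $\rho$ is very small, and agents with flatter utilities may still gain by lying. Section~\ref{s:card} addresses such agents.

The allocation selected by the perturbed draft is efficient and respects $\pi$ with probability at least $1-\varepsilon$. The examples behind Theorems 2 and 3 of \citet{CB} show that, in general, neither probability can be raised to one.

\begin{prop}\label{prop:tight}
Let $n=2$. No random rule satisfies NW, EF1, and wSP together with either RP-$\pi$ or EFF.
\end{prop}

\subsection{Impossibility Results for Deterministic Rules}

The next theorem assumes nothing about the rule beyond NW and EF1.

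\begin{thm}\label{thm:det}
For all $n\geq2$ and $L\geq n$, there is $m_0$ with the following property. If a deterministic rule satisfies NW and EF1 and $|X|\geq m_0$, then at some problem $(\succeq,X)$ there is an agent who misses at least $\frac12\lfloor L/n\rfloor$ of her $L$ favorite objects when truthful, and who receives all $L$ of them under some other report.
\end{thm}

The idea is to set two agents against each other. Whatever list of $L$ objects one of them ranks first, EF1 allows the other to obtain $\lfloor L/n\rfloor$ objects from that list, along with many unlisted ones. On a suitable subset of the objects, which Ramsey's theorem supplies, only the relative positions of the objects matter. We then make two lists overlap in exactly the positions that the rival can obtain. Each agent can now secure her whole list, but they cannot both have it.

\begin{cor}\label{cor:ui}
For every $n\geq2$, no deterministic rule satisfies NW, EF1, wSP, and UI.
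\end{cor}

A weakly strategy-proof rule would have to offset the manipulation in Theorem~\ref{thm:det} through objects ranked below position $L$. When agents do not care about such objects, UI is not needed. One such case is the model with unacceptable objects of \citet[Section 4]{CB}. There, pairwise dominance disregards the objects an agent finds unacceptable, and NW requires the assignment of each available object that somebody finds acceptable. Another is that of a team that can use only its best $r$ recruits.

\begin{cor}\label{cor:unacc}
For every $n\geq2$, no deterministic rule satisfies NW, EF1, and wSP in either of the following settings:
\begin{enumerate}
\item[(A)] agents may declare objects unacceptable (whether or not individual rationality is required);
\item[(B)] for some fixed $r\geq n$, agents evaluate a manipulation by applying pairwise dominance to the best $r$ objects in each bundle.
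\end{enumerate}
\end{cor}

When every object matters, low-ranked objects really can be used to offset manipulations. Consider a set $X=H\cup C$, and let $\mathcal D$ be the domain of rankings that order $H$ arbitrarily and place $C$ below $H$ in one fixed order.

\begin{prop}\label{prop:tail}
Suppose that $n$ divides $|H|$ and that $|C|=2n^{|H|+1}$. If preferences and reports are restricted to $\mathcal D$, some deterministic rule for $X$ satisfies NW, EF1, EFF, and wSP.
\end{prop}

For large $H$, the proof of Theorem~\ref{thm:det} can be carried out within $\mathcal D$. Its conclusion alone therefore does not contradict wSP, and a proof of the unrestricted conjecture would have to use profiles without a long common tail. Table~\ref{tab} compares the draft with its perturbation.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Rule & NW & EF1 & UI & wSP & RP-$\pi$ & EFF\\
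\midrule
Draft $\varphi^\pi$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & & $\checkmark$ & $\checkmark$\\
Perturbed draft & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $1-\varepsilon$ & $1-\varepsilon$\\
\bottomrule
\end{tabular}
\caption{An entry $1-\varepsilon$ is a lower bound on the probability that the selected allocation has the property.}
\label{tab}
\end{table}

\section{Cardinal reports}\label{s:card}

Suppose now that each agent reports an additive utility function, given by nonnegative values $u_i(x)$ for $x\in X$. In this section, an allocation is EF1 if, for all $i$ and $j$, we have $u_i(A_i)\geq u_i(A_j\setminus S)$ for some $S$ with $|S|\leq1$. As before, NW and EF1 are imposed on every realization, at the reported utilities. The following property measures the gain from a lie in objects, as EF1 does for envy.

\begin{property}
A random rule is \emph{strategy-proof up to $k$ objects} if no misreport raises an agent's expected utility by more than her utility from her $\min\{k,m\}$ most valuable objects.
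\end{property}

For the draft, $k$ must grow linearly with $m$. Split $X$ into sets $X_1$, $X_2$, and $X_3$ with $|X_1|=nq$ and $|X_2|=|X_3|=n(n-1)q$. Let the first agent in the priority value the objects in $X_1\cup X_2$ at about one, with a slight preference for $X_1$, and the rest at zero. Let everyone else rank $X_2$ first, then $X_3$, then $X_1$. If the first agent is truthful, she receives $X_1$ and nothing from $X_2$. If she ranks $X_2$ first, she receives $(n-1)q\geq m/(3n)$ objects from $X_2$ and still receives all of $X_1$.

\begin{thm}\label{thm:card}
For every $n\geq2$, there are an integer $k=O(n^{3/2})$ and a random rule satisfying NW and EF1 such that, for every $X$ and every reported profile,
\begin{equation}\label{eq:near}
\Bigl|\,p_i(S)-\frac{|S|}{n}\Bigr|\leq\frac k2\qquad\text{for all }i\in N\text{ and }S\subseteq X.
\end{equation}
This rule is strategy-proof up to $k$ objects. The same bound applies to each member of a coalition that misreports jointly.
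\end{thm}

NW and EF1 guarantee a truthful agent at least $u_i(X)/n-\max_x u_i(x)$. Hence, if no object is worth more than a fraction $\eta<1$ of her proportional share, lying multiplies her expected utility by at most $1+k\eta/(1-\eta)$. This holds whatever the others report, and it needs neither a prior nor multiple copies of objects.

The proof starts from $n$ bundles that all agents regard as nearly equal, and uses a small reserve of valuable objects to reach EF1. The agents may have to exchange entire bundles along the way, and a liar could try to steer these exchanges. A minimax argument allows us to balance the bundles in advance against the utilities that the agents might be concealing, so that the exchanges do no harm.

\section{Conclusion}\label{s:concl}

The conflict between EF1 and weak strategy-proofness depends on whether lotteries are allowed. For any number of agents, no deterministic upper invariant rule assigns all objects and has both properties, whereas an arbitrarily small random perturbation of the draft does. With cardinal reports, lotteries also bound the gain from any lie by a number of objects that depends only on the number of agents. In both cases, every realized allocation is EF1. It remains to decide the deterministic conjecture without side conditions, and to learn whether NW and EF1 are compatible with exact truthfulness in expectation for three or more agents.

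\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}

\section{Proof Appendix}\label{s:proofs}

Two lemmas prepare the proof of Theorem~\ref{thm:main}. In both, a problem and a plan $(f,\ell,j)$ are fixed, and $S_t=X\setminus\{s_1,\dots,s_{t-1}\}$ is the set available at step $t$ of the run on $X$. Since the active steps form a final segment of $1,\dots,m$, the weights satisfy
\begin{equation}\label{eq:weights}
c_u\leq\frac{c_t}{3}\ \text{ for }u<t,\qquad \sum_{u<t}c_u\leq\frac{c_t}{2},\qquad c_t\leq\frac13,\qquad \sum_{u\leq m}c_u\leq\frac12 .
\end{equation}
In particular, $0\leq\lambda_t\leq c_t$, so Algorithm 1 defines a lottery.

\begin{lem}\label{lem:ef1}
The allocation $A$, and the allocation $A^t$ for each active $t$, assign all of $X$ and are EF1.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:ef1}:}]
All objects are assigned by construction. In a run of a balanced sequence, an agent prefers her pick in round $h-1$ to anyone's pick in round $h$. Deleting the other agent's first pick thus gives EF1 in $A$, and EF1 in $A^t$ toward every agent except $j$.

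It remains to compare an agent $i\neq j$ with $j$ in $A^t$. For $h\geq\ell$, match $j$'s pick in round $h$, if she has one, to $i$'s pick in the same round, which precedes it. If $\ell=1$, only $s_t$ is unmatched, and we delete it.

Suppose that $\ell\geq2$. For $2\leq h\leq\ell-1$, match $j$'s pick in round $h$ to $i$'s pick in round $h-1$. Match $s_t$ to $i$'s pick in round $\ell-1$. Agent $i$ prefers this pick to $s_t$, because the runs on $X$ and on $X\setminus\{s_t\}$ agree before step $t$, and $s_t$ is available throughout round $\ell-1$ of the former. The matching is injective, and only $j$'s first pick is unmatched.
\end{proof}

Let $e(x)\in\mathbb R^X$ be the unit vector of object $x$, and set $e(r_m)=0$.

\begin{lem}\label{lem:marginals}
Conditional on the plan, the vector of assignment probabilities of agent $i$ is
\begin{align}
&\sum_{t\leq m:\,f(t)=i}\bigl[(1-c_t)\,e(s_t)+c_t\,e(r_t)\bigr]&&\text{if }i\neq j,\label{eq:other}\\
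&\sum_{t\leq m:\,f(t)=j}e(s_t)+\sum_{t\leq m:\,f(t)\neq j}c_t\bigl[e(s_t)-e(r_t)\bigr]&&\text{if }i=j.\label{eq:last}
\end{align}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:marginals}:}]
If no step is active, the outcome is $A$ and there is nothing to prove. Otherwise, step $m$ is active. For an active step $t<m$, let $\nu(t)>t$ be the step with $s_{\nu(t)}=r_t$. It is active too.

We compare $A^t$ with $A^{\nu(t)}$. The run on $X\setminus\{s_t\}$ selects $s_1,\dots,s_{t-1}$ and then $r_t$. By induction, at each step $u$ with $t<u\leq\nu(t)$ its available set is $S_u\setminus\{r_t\}$, and it selects $s_u$ if $u<\nu(t)$. The run on $X\setminus\{r_t\}$ selects $s_1,\dots,s_{\nu(t)-1}$, so it also reaches step $\nu(t)$ with available set $S_{\nu(t)}\setminus\{r_t\}$. From there the two runs coincide. Thus $A^t$ gives $s_t$ to $j$ and $r_t$ to $f(t)$, the allocation $A^{\nu(t)}$ does the reverse, and the two agree on all other objects. Likewise, $A^m$ differs from $A$ only in giving $s_m$ to $j$ instead of $f(m)$.

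Regard allocations as zero-one matrices. With sums taken over active steps, the expected allocation is
\begin{align*}
A+\sum_t\lambda_t(A^t-A)
&=A+\sum_tc_t(A^t-A)-\sum_{u<m}c_u(A^{\nu(u)}-A)\\
&=A+\sum_{t<m}c_t(A^t-A^{\nu(t)})+c_m(A^m-A).
\end{align*}
The rows of this matrix are \eqref{eq:other} and \eqref{eq:last}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}:}]
Lemma~\ref{lem:ef1} gives NW and EF1. A plan with $f=f^\pi$ and $\ell=K+1$ returns the draft allocation. It remains to prove LSP.

Fix a problem, an agent $i$, and a misreport. For each plan $P=(f,\ell,j)$, we compare the \emph{truthful run} of $f$ on $X$ with the \emph{false run}, whose picks and runners-up we denote by $s_t'$ and $r_t'$. Let $\Delta^P$ be agent $i$'s vector in Lemma~\ref{lem:marginals} under the truth, minus her vector under the misreport. Plans are drawn independently of the reports, so $p-p'$ is a convex combination of the vectors $\Delta^P$, and every plan has positive weight in it.

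Say that $P$ \emph{splits} at $t$ if $t$ is the first step at which one of the following occurs:
\begin{enumerate}
\item[(I)] $s_t'\neq s_t$;
\item[(II)] $s_t'=s_t$, $f(t)=i\neq j$, step $t<m$ is active, and $r_t'\neq r_t$.
\end{enumerate}
The two runs have the same available sets up to and including step $t$, so $f(t)=i$ in both cases. Define the \emph{critical object} of $P$ to be $s_t$ in case (I) and $r_t$ in case (II).

At each step before the split, the terms of \eqref{eq:other} or \eqref{eq:last} are the same in both runs. Indeed, the picks and the other agents' runners-up agree, and agent $i$'s own runner-up enters her vector only if the step is active and $i\neq j$. For the same reason, $\Delta^P=0$ if $P$ does not split.

\begin{claim}\label{cl:delay}
Suppose that $i\neq j$ and $f(\tau)=i$, and that an object $a$ is available at step $\tau$ of either run. Let $W$ be the total coefficient of $e(a)$ in the terms of \eqref{eq:other} from step $\tau$ onward. Then $W\leq1-c_\tau$, with equality if $i$ takes $a$ at step $\tau$. If she does not, and all her later steps are active, the inequality is strict.
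\end{claim}

\begin{proof}
If she takes $a$ at step $\tau$, then $a$ appears in no later term. If she never takes $a$, then \eqref{eq:weights} gives $W\leq1/2<1-c_\tau$. If she takes it at a step $v>\tau$, then
\[
W\leq1-c_v+\sum_{u<v}c_u\leq1-\frac{c_v}{2}\leq1-\frac{c_v}{3}\leq1-c_\tau,
\]
and the third inequality is strict when $v$ is active.
\end{proof}

\begin{claim}\label{cl:sign}
Suppose that $P$ splits at $t$ with critical object $a$. Then $\Delta^P(b)=0$ for all $b\succ_i a$, and $\Delta^P(a)\geq0$. The inequality is strict in case (II). It is also strict in case (I) if $i\neq j$ and all of $i$'s steps after $t$ are active.
\end{claim}

\begin{proof}
Only the terms from step $t$ onward matter, and they involve only objects in $S_t$.

In case (I), $a$ is agent $i$'s favorite object in $S_t$, which gives the first assertion. If $i\neq j$, the rest follows from Claim~\ref{cl:delay} with $\tau=t$. If $i=j$, these terms of \eqref{eq:last} give $a$ the coefficient $1$ in the truthful run. In the false run, the only positive contribution comes from the step at which $a$ is taken, and it is at most $1$.

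In case (II), the only object in $S_t$ that $i$ prefers to $a$ is $s_t$. In both runs it has coefficient $1-c_t$ at step $t$ and appears in no later term. At step $t$, object $a$ has coefficient $c_t>0$ in the truthful run and $0$ in the false run. The runs make the same picks until $i$'s next step $\tau$. If there is no such step, or if $a$ is taken before it, then $a$ appears in no further term of \eqref{eq:other} in either run. Otherwise, $i$ takes $a$ at step $\tau$ of the truthful run, and Claim~\ref{cl:delay} applies. Either way, $\Delta^P(a)\geq c_t$.
\end{proof}

If no plan splits, then $p=p'$. Otherwise, let $a^*$ be the $\succeq_i$-best of the critical objects of all plans. By Claim~\ref{cl:sign}, every $\Delta^P$ vanishes on the objects preferred to $a^*$ and is nonnegative at $a^*$. It suffices to find one plan for which it is positive at $a^*$.

Take a plan $(f,\ell,j)$ with critical object $a^*$. In case (II), we are done. Suppose that it splits by case (I) at a step $t$ in round $h$. Choose an agent $j'\neq i$, and a balanced sequence $f'$ that agrees with $f$ in rounds $1,\dots,h$ and puts $j'$ last in every later round. Under the plan $P'=(f',h+1,j')$, both runs are unchanged through step $t$, and none of these steps is active. Hence $P'$ also splits at $t$ by case (I), with critical object $a^*$. All of $i$'s later steps are active under $P'$, so Claim~\ref{cl:sign} gives $\Delta^{P'}(a^*)>0$.
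\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tight}:}]
Suppose first that RP-$\pi$ holds, with agent 1 having priority. Let $X=\{a,b,c\}$. In each realization, agent 1 receives two objects including her favorite, and agent 2 receives one object that is not her worst. Let the rankings be $a,b,c$ and $b,c,a$. By reporting $b,a,c$, agent 1 receives $\{a,b\}$ for sure. This dominates every lottery over pairs, so wSP forces the same outcome when she is truthful, and agent 2 receives $c$. But agent 2 receives $b$ for sure by reporting $b,a,c$, which violates wSP.

Suppose next that EFF holds. Let $X=\{a,b,c,d\}$, so that each agent always receives two objects, and let the rankings be $a,b,c,d$ and $d,b,c,a$. If agent 1 reports $b,d,a,c$, then EF1 gives each agent one of $b,d$ and one of $a,c$, and EFF gives agent 1 the bundle $\{a,b\}$. Similarly, if agent 2 reports $b,a,d,c$, she receives $\{b,d\}$. By wSP, both agents must receive their two favorite objects for sure at the true profile. This is impossible, as both pairs contain $b$.
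\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:det}:}]
We use NW and EF1 only through the following consequence. If an agent receives $h$ objects from a reported top set $U$, every other agent receives at most $h+1$ of them. Thus $|U|\leq nh+n-1$, that is,
\begin{equation}\label{eq:share}
h\geq\lfloor|U|/n\rfloor .
\end{equation}

Let $q=\lfloor L/n\rfloor$. Fix a linear order $<$ on $X$, and fix the reports of agents $3,\dots,n$. For each $T\subseteq X$ of size $L$, fix a preference $\succeq^T$ that ranks $T$ first. Say that agent $i\in\{1,2\}$ \emph{secures $W$ against $T$} if, when the other of these two agents reports $\succeq^T$, some report gives $i$ a bundle containing $W$.

\paragraph{Step 1: Passing to a homogeneous set.}
Call $(W,T)$ a \emph{pair} if $|W|=|T|=L$ and $|W\cap T|=q$. Its \emph{pattern} records which positions in the ordered set $W\cup T$ belong to $W$ and which belong to $T$. A pair is determined by its union and its pattern. Color each $(2L-q)$-element subset $Z$ of $X$ by recording, for each $i\in\{1,2\}$ and each pattern, whether $i$ secures $W$ against $T$ for the pair with union $Z$ and that pattern. The number of colors is bounded in terms of $L$.

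Define $g_0,\dots,g_L$ recursively by $g_h=n(2L+\sum_{h'<h}g_{h'})$. By Ramsey's theorem \citep{Ramsey}, there is $m_0$, depending only on $n$ and $L$, such that for $|X|\geq m_0$ some $Y\subseteq X$ of size $L+\sum_hg_h$ has all its $(2L-q)$-element subsets of one color. For pairs within $Y$, whether $i$ secures $W$ against $T$ depends only on $i$ and the pattern.

\paragraph{Step 2: Positions that an agent can obtain.}
Divide $Y$ into consecutive pieces
\[
G_0<\{t_1\}<G_1<\dots<\{t_L\}<G_L,\qquad|G_h|=g_h,
\]
and let $T^0=\{t_1,\dots,t_L\}$. Fix $i\in\{1,2\}$. Let the other agent report $\succeq^{T^0}$, and let $i$ rank $T^0$ first, followed by $G_0,G_1,\dots,G_L$. Call her resulting bundle $B$.

By \eqref{eq:share}, $B$ contains at least $q$ elements of $T^0$. Let $J_i\subseteq\{1,\dots,L\}$ be the indices of $q$ of them. Again by \eqref{eq:share}, $B$ contains at least $g_h/n=2L+\sum_{h'<h}g_{h'}$ elements of $T^0\cup G_0\cup\dots\cup G_h$. It therefore contains at least $L$ elements of each $G_h$.

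Now take any pair $(W,T)$ within $Y$ whose common elements occupy the positions $J_i$ of $T$. Its pattern is determined by the number of elements of $W\setminus T$ in each of the $L+1$ gaps of $T$, and each of these numbers is at most $L$. So some pair $(W^0,T^0)$ with $W^0\subseteq B$ has the same pattern. By Step 1, agent $i$ secures $W$ against $T$.

\paragraph{Step 3: Two conflicting lists.}
There is a pair $(T_1,T_2)$ within $Y$ whose common elements occupy the positions $J_2$ of $T_1$ and the positions $J_1$ of $T_2$. Indeed, $q$ common elements define $q+1$ intervals, and each of the two requirements merely prescribes how many further elements of the corresponding set lie in each interval. Any $2L-q$ elements of $Y$ can be labeled accordingly.

By Step 2, agent 1 secures $T_1$ against $T_2$, and agent 2 secures $T_2$ against $T_1$. Let their true preferences be $\succeq^{T_1}$ and $\succeq^{T_2}$. Each can obtain all her $L$ favorite objects by changing her own report. When both are truthful, one of them misses at least half of the $q$ objects in $T_1\cap T_2$.
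\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ui}:}]
Suppose that a deterministic rule has all four properties. Apply Theorem~\ref{thm:det} with $L=n$ and with $m\geq m_0$ divisible by $n$. By NW and EF1, every assigned bundle has size $m/n$. Let $T$ consist of the manipulating agent's $L$ favorite objects, and let $B\supseteq T$ be the bundle she can obtain.

Consider a preference $\succeq^*$ that ranks $T$ first in her true order, then $B\setminus T$, and then everything else. Under $\succeq^*$, the bundle $B$ strictly dominates every other subset of $X$ of the same size. With the other reports fixed, wSP therefore requires that reporting $\succeq^*$ yields $B$. By UI, her true report also yields all of $T$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:unacc}:}]
For (A), repeat the proof of Theorem~\ref{thm:det} with $\succeq^T$ declaring exactly the objects in $T$ acceptable. Let agent $i$'s report in Step 2 declare all objects acceptable, so that \eqref{eq:share} still applies to it. We obtain an agent who misses an acceptable object when truthful and can obtain all her acceptable objects by lying. This violates wSP.

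For (B), apply Theorem~\ref{thm:det} with $L=r$. After the manipulation, the agent's best $r$ objects are her $r$ favorites in $X$. They strictly dominate the best $r$ objects she receives when truthful.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tail}:}]
Let $\sigma$ and $\sigma'$ be two orders of $N$ in which no agent has the same position. Assigning $C$ takes $2n^{|H|}$ rounds. Group them into consecutive pairs, one for each of the $n^{|H|}$ ways of assigning all of $H$. The rule first assigns $H$ by a draft, with result $B$. It then lets the agents pick from $C$, using the orders $(\sigma',\sigma)$ in the pair of rounds that belongs to $B$ and $(\sigma,\sigma')$ in every other pair. The outcome is that of a balanced picking sequence. It is therefore non-wasteful, EF1 (Lemma~\ref{lem:ef1}), and efficient \citep{BK}.

A misreport that leaves $B$ unchanged has no effect. Consider one that changes $B$. Under either report, the agent receives $|H|/n$ objects from $H$ and one from each consecutive block of $n$ objects in $C$. Dominance would thus require a weakly better object from every block. But in the two rounds that belong to $B$, her positions are interchanged, so in one of them she receives a strictly worse object.
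\end{proof}

For Theorem~\ref{thm:card}, we use the following bound on multicolor discrepancy \citep{DS}, in the form given by \citet[Section 2.2]{MaS}. There is an absolute constant $\kappa$ such that, for any finite set $Z$, any $d$ vectors $g\in[0,1]^Z$, and any $n$, the set $Z$ has a partition $P_1,\dots,P_n$, with empty parts allowed, in which
\[
|g(P_h)-g(Z)/n|\leq\kappa\sqrt d\qquad\text{for each of these vectors $g$ and each $h$.}
\]
Set $\delta=\lceil2\kappa\sqrt{3n}\,\rceil$ and $D=n(\delta+1)$, so that $D=O(n^{3/2})$.

\begin{lem}\label{lem:repair}
For any additive utilities $u_1,\dots,u_n$ and any $2n$ vectors $w\in[0,1]^X$, there is an EF1 allocation $A$ of all of $X$ such that $|w(A_i)-w(X)/n|\leq3D$ for each of these vectors and each $i\in N$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:repair}:}]
If $m\leq D$, any draft allocation will do. Suppose that $m>D$. Let $H_i$ consist of agent $i$'s $D$ most valuable objects, with ties broken arbitrarily, and let $\theta_i=\min_{x\in H_i}u_i(x)$. Put $H=\bigcup_iH_i$, so that $|H|\leq nD$.

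Each object outside $H$ is worth at most $\theta_i$ to agent $i$. Apply the discrepancy bound on $X\setminus H$ to the $2n$ vectors $w$ and the $n$ vectors $u_i/\theta_i$, read as zero if $\theta_i=0$. We obtain \emph{bases} $P_1,\dots,P_n$ with
\begin{equation}\label{eq:bases}
|u_i(P_h)-u_i(P_{h'})|\leq\delta\theta_i\qquad\text{and}\qquad\Bigl|w(P_h)-\frac{w(X\setminus H)}{n}\Bigr|\leq\frac\delta2 .
\end{equation}

An agent \emph{envies} a bundle if she values it above her own. She \emph{strongly envies} it if she still does so after any one of its objects is deleted. A bundle is \emph{bad} if someone strongly envies it, and \emph{good} otherwise. Give each agent one base. While some object of $H$ is unassigned, perform the following round.
\begin{enumerate}
\item While there is a cycle of agents in which each envies the next, give each of them the next one's bundle. This ends, since total utility increases each time.
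\item Order the agents so that each precedes everyone she envies. Mark the agents who now hold bad bundles.
\item In this order, let the agents each add their most valuable unassigned object to their bundles. End the round when everyone has picked, when $H$ is exhausted, or on reaching a marked agent, who does not pick.
\end{enumerate}
The first agent in the order is not envied, so each round assigns an object and the procedure terminates. Every bundle always consists of one base and some objects of $H$, and no agent's utility ever falls.

\paragraph{Step 1: Good bundles stay good.}
While a good bundle is unchanged, it stays good, since utilities do not fall. Suppose that a good bundle receives an object $x$, and consider the end of that round. An agent who did not envy the bundle when the order was chosen does not envy it once $x$ is deleted. An agent who did envy it has picked earlier in the round, and has gained at least her value for $x$. For her, deleting the same object as before suffices. So the bundle is still good. Since marked agents do not pick, a bundle that is bad when an order is chosen, or at termination, is a bare base.

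\paragraph{Step 2: An agent with strong envy has valuable objects left.}
Suppose that agent $i$ strongly envies a bundle $Z$ when an order is chosen, or at termination. By Step 1, $Z$ is a base. Agent $i$ values it above her own base, so $\theta_i>0$ by \eqref{eq:bases}.

Consider any bundle $B$, possibly her own, that contains $h\geq1$ objects of $H_i$, and let $P$ be its base. By Step 1, $B$ is good. One of her most valuable objects in $B$ lies in $H_i$, and after its deletion $B$ is worth no more to her than her own bundle. Hence
\[
u_i(P)+(h-1)\theta_i<u_i(Z)\leq u_i(P)+\delta\theta_i,
\]
so $h\leq\delta$. At least $D-n\delta=n$ objects of $H_i$ are therefore unassigned. In particular, there is no strong envy at termination, and the final allocation $A$ is EF1.

\paragraph{Step 3: There are at most $2D$ rounds.}
Suppose that a round ends on reaching a marked agent. Some agent $i$ strongly envied that agent's bundle when the order was chosen, and so $i$ has picked in this round. At most $n-1$ picks preceded hers, so by Step 2 she gained at least $\theta_i>0$. Charge the round to $i$. Just before her pick, her utility was less than her value for some base, and thus less than $\min_hu_i(P_h)+\delta\theta_i$. Since her utility starts at $\min_hu_i(P_h)$ or above and never falls, she is charged at most $\delta$ times.

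Every other round, except possibly the last, assigns $n$ objects. There are at most $\lceil|H|/n\rceil\leq D$ such rounds. The total is at most $n\delta+D\leq2D$.

A bundle gains at most one object per round, so $0\leq w(A_i\cap H)\leq2D$. Also, $0\leq w(H)/n\leq D$. Together with \eqref{eq:bases}, this gives $|w(A_i)-w(X)/n|\leq\delta/2+2D\leq3D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:card}:}]
Let $k=6D$, and fix $X$ and the reported utilities. Consider the following finite zero-sum game. The minimizer chooses an EF1 allocation $A$ of all of $X$. The maximizer chooses an agent $i$, a sign $s\in\{-1,1\}$, and a set $S\subseteq X$. The payoff is $s\,(|A_i\cap S|-|S|/n)$.

Fix a mixed strategy of the maximizer. Let $\alpha_{i,s}$ be the probability of $(i,s)$, and let $w_{i,s}(x)$ be the conditional probability that $x\in S$, set to zero if $\alpha_{i,s}=0$. The expected payoff against $A$ is
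\[
\sum_{i,s}\alpha_{i,s}\,s\,\bigl(w_{i,s}(A_i)-w_{i,s}(X)/n\bigr).
\]
By Lemma~\ref{lem:repair}, some choice of $A$ makes this at most $3D$. By the minimax theorem, there is a lottery over the minimizer's allocations that holds the expected payoff to at most $3D$ for every $(i,s,S)$. Let the rule select such a lottery. It satisfies NW, EF1, and \eqref{eq:near}.

Finally, let $p$ and $p'$ be agent $i$'s assignment probabilities at any two reported profiles, and let $u_i$ be her true utility function. By \eqref{eq:near}, $p'(S)-p(S)\leq\min\{k,|S|\}$ for every $S\subseteq X$. Writing $U_z=\{x\in X:u_i(x)>z\}$, we obtain
\[
\sum_{x\in X}u_i(x)\bigl(p'(x)-p(x)\bigr)=\int_0^\infty\bigl(p'(U_z)-p(U_z)\bigr)\,dz\leq\int_0^\infty\min\{k,|U_z|\}\,dz .
\]
The last integral is her utility from her $\min\{k,m\}$ most valuable objects. As the two profiles were arbitrary, the bound covers joint misreports as well.
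\end{proof}

\end{document}
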